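\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\bs}{\boldsymbol}

\title{Spectral gap and degeneracy of the anisotropic Dirac oscillator
in $(d+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{The anisotropic Dirac oscillator}
\institute{}

\abstract{
The Dirac oscillator with arbitrary frequencies
$0<\omega_1\le\dots\le\omega_d$ is studied in every spatial dimension
$d\ge2$. We prove that all levels other than $E=M$ satisfy
$E^2\ge M^2+2M(\omega_1+\omega_2)$, that this bound is optimal, and that
it is attained only for $d=2$ or equal frequencies. The spectrum is pure
point. Its essential part consists exactly of $E=M$ and the bands
$n(\omega_1+\omega_2)\le(E^2-M^2)/2M\le n(\omega_{d-1}+\omega_d)$,
$n\ge1$. In the plane these bands reduce to the known infinitely
degenerate levels. For $d\ge3$, any anisotropy gives them positive width,
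and for almost all frequencies every excited level is finitely degenerate.
}

\begin{document}
\maketitle

A Dirac equation that is linear in both momentum and position was proposed
in \cite{Ito} and named the Dirac oscillator in \cite{MS}. Its most unusual
feature is that many of its levels are infinitely degenerate, which in
three spatial dimensions was traced to a hidden Lie algebra \cite{QM}. The
planar model is equivalent to a Jaynes--Cummings system \cite{BMS}, the
one-dimensional model has been built with microwave resonators \cite{FV},
and the three-dimensional one has been proposed as a basis for nuclear
structure calculations \cite{YP}.

In $(2+1)$ dimensions, Andrade and Silva \cite{AS}, revising
\cite{Villalba}, obtained
\begin{equation}\label{eq:AS}
E^2=M^2+2M\omega(2n+|m|-sm),
\end{equation}
where $n$ and $m$ are the radial and angular quantum numbers and $s=\pm1$.
They discussed the infinite degeneracy of these levels and found bound
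states at $E=M$ with no counterpart at $E=-M$. Their solution, like that of
\cite{MS}, relies on rotational symmetry.

Much less is known when the frequency depends on the direction. The triaxial
oscillator solved in \cite{Ginocchio} is a different model, with equal
scalar and vector potentials. The closest result we know is due to Ren and
Zhang \cite{RZ}, who extend H\"ormander's $L^2$ estimate \cite{Hormander} to
the Euclidean Dirac operator. They find the sharp constant for an isotropic
Gaussian weight, and a larger constant, outside the unit ball, for
sufficiently small anisotropy.

The present Letter treats all positive frequencies and all dimensions
$d\ge2$. We determine the exact gap around $E=M$ [eq.~\eqref{eq:gap}] and the
exact essential spectrum [eq.~\eqref{eq:ess}]. We then show that, for $d\ge3$
and generic frequencies, no excited level remains infinitely degenerate. The
case $d=2$ contains the spectrum of \cite{AS}, and the gap gives the sharp
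form of the estimate of \cite{RZ} for any anisotropy.

Let $\hbar=c=1$, $M>0$ and $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_d)$,
with $0<\omega_1\le\dots\le\omega_d$. The Hamiltonian is
\begin{equation}
H=\bs\alpha\cdot(\mathbf p-iM\beta\,\Omega\mathbf r)+\beta M .
\end{equation}
We take $\beta=\mathrm{diag}(1,-1)$, and $\alpha_j$ off-diagonal with both
blocks equal to $\sigma_j$. The $\sigma_j$ are Hermitian matrices with
$\{\sigma_j,\sigma_k\}=2\delta_{jk}$, for instance Pauli matrices when
$d=2,3$. Introduce
\begin{equation}
a_j=\frac{p_j-iM\omega_jx_j}{\sqrt{2M\omega_j}},\quad
b_j=\sqrt{\omega_j}\,a_j,\quad A=\bs\sigma\cdot\mathbf b ,
\end{equation}
so that $[a_j,a_k^\dagger]=\delta_{jk}$ and
\begin{equation}\label{eq:D}
H=\beta M+\sqrt{2M}\,\mathcal D,\qquad
\mathcal D=\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}.
\end{equation}
The results depend on the frequencies through
\begin{equation}
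\nu_-=\omega_1+\omega_2,\qquad \nu_+=\omega_{d-1}+\omega_d .
\end{equation}

Let $V_N$ be the finite-dimensional space of spinors with $N$ oscillator
quanta, and put $V_{-1}=0$. Since $A^\dagger$ maps $V_N$ into $V_{N+1}$, each
\emph{shell} $V_{N+1}\oplus V_N$ is invariant under $H$, as in the isotropic
model \cite{STS}. Thus $H$ is a direct sum of Hermitian matrices. It is
self-adjoint and has a complete set of eigenfunctions, each a polynomial
times $e^{-W}$, where $W=M\mathbf r\cdot\Omega\mathbf r/2$. The Schwartz
functions form a core, and so do the smooth functions of compact support.

Consider first $E=\pm M$. The operator $A^\dagger$ is injective, because
$(A^\dagger)^2=\sum_j\omega_j(a_j^\dagger)^2$ is a nonzero polynomial in the
creation operators. Hence no state has $E=-M$. The states with $E=M$ have
zero lower component, and their upper component is annihilated by $A$:
\begin{equation}\label{eq:zero}
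\psi=e^{-W}\begin{pmatrix}h\\0\end{pmatrix},\qquad
\bs\sigma\cdot\nabla h=0 .
\end{equation}
Each shell contains $\dim V_{N+1}-\dim V_N>0$ of them, so this level is
infinitely degenerate. All other levels, which we call \emph{excited}, are
\begin{equation}\label{eq:E}
E=\pm\sqrt{M^2+2M\lambda},
\end{equation}
where $\lambda>0$ runs over the eigenvalues of $AA^\dagger$.

For $d=2$, the eigenvalue $s$ of $\beta\sigma_z$ is conserved and labels the
two equations of \cite{AS}. In each sector $A$ acts as $C=b_1+isb_2$, with
$[C,C^\dagger]=\omega_1+\omega_2$. So $\lambda$ runs over the positive
multiples of $\omega_1+\omega_2$, and each value is infinitely degenerate
because the mode orthogonal to $C$ does not enter $H$. For
$\omega_1=\omega_2$ this is the chiral solution of \cite{BMS}, and
eqs.~\eqref{eq:zero} and \eqref{eq:E} give the levels \eqref{eq:AS}.

To reach higher dimensions, we start with an axially symmetric oscillator. It
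has frequency $\omega_\parallel$ along $x_1$ and $\omega_\perp$ in the other
directions, and for now either may be the larger. The operator
$B=\sum_{j\ge2}\sigma_ja_j$ satisfies
\begin{equation}\label{eq:osp}
\{B,B^\dagger\}=2N_\perp+d-1,\qquad [B,(B^\dagger)^2]=2B^\dagger,
\end{equation}
where $N_\perp$ counts transverse quanta. Let $\chi$ be a spinor in the
transverse variables with $B\chi=0$ and $N_\perp\chi=l\chi$, and put
$\kappa=2l+d-2$. By \eqref{eq:osp} and induction,
$B(B^\dagger)^q\chi=y_q(B^\dagger)^{q-1}\chi$, where
\begin{equation}\label{eq:y}
y_q=\begin{cases}q,&q\text{ even},\\ q+\kappa,&q\text{ odd}.\end{cases}
\end{equation}
Let $\chi_q$ be the normalized vector $(B^\dagger)^q\chi$. Each eigenspace of
$N_\perp$ is the orthogonal sum of its parts in $\ker B$ and in the range of
$B^\dagger$. Hence the $\chi_q$ form an orthonormal basis when $\chi$ runs
over such a basis of $\ker B$. This is the Fischer decomposition of Clifford
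analysis \cite{DSS}. Since $\sigma_1$ anticommutes with $B$ and $B^\dagger$,
we may take every $\chi$, and with it every $\chi_q$, to be an eigenvector of
$\sigma_1$.

It follows that $AA^\dagger$ preserves the space of vectors
$\phi=\sum_{q=0}^Kf_q\,\chi_q\otimes|K-q\rangle$, where the ket counts axial
quanta. This space lies in $V_{l+K}$. After a change of signs of the basis
vectors,
\begin{equation}\label{eq:jacobi}
\|A^\dagger\phi\|^2=\sum_{q=0}^{K+1}
\left|\sqrt{k_q}\,f_q-\sqrt{\omega_\perp y_q}\,f_{q-1}\right|^2,
\end{equation}
with $k_q=\omega_\parallel(K+1-q)$ and $f_{-1}=f_{K+1}=0$. The axial problem
has become a family of tridiagonal matrices.

We now bound these matrices from below when $\omega_\parallel\le\omega_\perp$.
By scaling, take $\omega_\perp=1$ and $\omega_\parallel=\tau\in(0,1]$. Define
\begin{equation}
I_q=\int_0^1t^{q-1}(1-\tau+\tau t)^{K-q}\,dt,\quad 1\le q\le K,
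\end{equation}
and $I_0=I_{K+1}=0$. Because $t\le1-\tau+\tau t$, we have $I_q\le I_{q-1}$
for $q\ge2$. Integrating the derivative of
$t^{q-1}(1-\tau+\tau t)^{K+1-q}$ gives
\begin{equation}\label{eq:rec}
(q-1)I_{q-1}+k_qI_q=1,\qquad 2\le q\le K+1,
\end{equation}
and $k_1I_1=1-(1-\tau)^K$, where the power is $1$ if $K=0$.

Put $\rho_q=1+\kappa I_q$ for odd $q$ and $\rho_q=(1+\kappa I_q)^{-1}$ for
even $q$. We estimate the cross terms of \eqref{eq:jacobi} by
\begin{equation}
2\sqrt{k_qy_q}\,|f_qf_{q-1}|\le
\frac{y_q}{\rho_q}|f_q|^2+k_q\rho_q|f_{q-1}|^2 .
\end{equation}
This gives $\|A^\dagger\phi\|^2\ge\sum_{q=1}^{K+1}R_q|f_{q-1}|^2$, with
\begin{equation}
R_q=k_{q-1}-\frac{y_{q-1}}{\rho_{q-1}}+y_q-k_q\rho_q .
\end{equation}
Insert \eqref{eq:y} and $k_{q-1}=k_q+\tau$. For odd $q$ the result is
\begin{equation}
R_q=1+\tau+\kappa\left[1-(q-1)I_{q-1}-k_qI_q\right].
\end{equation}
The bracket vanishes for $q\ge3$ and equals $(1-\tau)^K$ for $q=1$. For even
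$q$, eq.~\eqref{eq:rec} yields
\begin{equation}
R_q=1+\tau+\kappa k_qI_q
\left[\frac1{1+\kappa I_q}-\frac1{1+\kappa I_{q-1}}\right],
\end{equation}
and this bracket is nonnegative too. So $R_q\ge1+\tau$ for all $q$, that is,
\begin{equation}\label{eq:axial}
AA^\dagger\ge\omega_\parallel+\omega_\perp
\qquad(\omega_\parallel\le\omega_\perp).
\end{equation}
If $d\ge3$ and $\tau<1$, then $\kappa\ge1$ and $R_1>1+\tau$. An eigenvector of
a tridiagonal matrix with nonzero off-diagonal entries has $f_0\ne0$. In this
case, therefore, $\omega_\parallel+\omega_\perp$ is not an eigenvalue.

Next we remove the axial symmetry. Writing $\phi=e^Wu$, we have
$A^\dagger\phi=-i(2M)^{-1/2}e^W\bs\sigma\cdot\nabla u$. For a positive weight
$w$, let
\begin{equation}
Q_w[u]=\int\left(|\bs\sigma\cdot\nabla u|^2-2M\nu_-|u|^2\right)w\,d^dr .
\end{equation}
Then $AA^\dagger\ge\nu_-$ is equivalent to $Q_w\ge0$ on test functions for
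$w=e^{2W}$. Put $\Omega_0=\mathrm{diag}(\omega_1,\omega_2,\dots,\omega_2)$ and
\begin{equation}
w_{\bs\xi}=\exp(M\mathbf r\cdot\Omega_0\mathbf r+\bs\xi\cdot\mathbf r),
\qquad\bs\xi\in\mathbb R^d .
\end{equation}
By \eqref{eq:axial}, $Q_{w_0}\ge0$. Each $w_{\bs\xi}$ is a constant multiple
of a translate of $w_0$, so $Q_{w_{\bs\xi}}\ge0$ as well.

We now build a Gaussian weight by averaging exponential ones, a device
familiar from work on Hardy's uncertainty principle \cite{EKPV}. Let $\bs\xi$
have the centered Gaussian distribution with covariance
$2M(\Omega-\Omega_0)\ge0$. The mean of $w_{\bs\xi}$ is then $e^{2W}$. Since
$Q_w$ is linear in $w$, we obtain $AA^\dagger\ge\nu_-$. Hence, \emph{for all
$d\ge2$ and all positive frequencies, every level other than $E=M$ satisfies}
\begin{equation}\label{eq:gap}
E^2\ge M^2+2M(\omega_1+\omega_2).
\end{equation}

\emph{A level attains this bound if and only if $d=2$ or all frequencies are
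equal.} The planar case was solved above. If all frequencies equal $\omega$,
then $[A,(A^\dagger)^2]=2\omega A^\dagger$, so $A^\dagger$ maps $\ker A$ to
eigenvectors with $\lambda=2\omega$.

Conversely, let $d\ge3$ and $AA^\dagger\phi=\nu_-\phi$ with
$0\ne\phi\in V_N$. For $u=e^{-W}\phi$, every $w_{\bs\xi}^{1/2}u$ is a Schwartz
function. So $Q_{w_{\bs\xi}}[u]$ is nonnegative and continuous in $\bs\xi$,
and its mean is zero. It therefore vanishes for all $\bs\xi$ in the range of
$\Omega-\Omega_0$. The choice $\bs\xi=0$ shows that \eqref{eq:axial} is
attained, which forces $\omega_1=\omega_2$. If $\Omega\ne\Omega_0$, the range
also contains some $\bs\xi\ne0$. Being a minimizer, $u$ then solves
\begin{equation}\label{eq:EL}
-w^{-1}\bs\sigma\cdot\nabla(w\,\bs\sigma\cdot\nabla u)=2M\nu_-u
\end{equation}
for both $w=w_0$ and $w=w_{\bs\xi}$. Subtraction gives
$(\bs\sigma\cdot\bs\xi)\,\bs\sigma\cdot\nabla u=0$. As $\bs\sigma\cdot\bs\xi$
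is invertible, \eqref{eq:EL} implies $u=0$, a contradiction. So all
frequencies are equal.

We turn to the essential spectrum, which consists of the infinitely
degenerate levels and the accumulation points of levels. We find it from the
limits of the operator at infinity, as is done for Schr\"odinger operators in
\cite{HM,LS}. Here the limits are taken in phase space, and they turn out to
be planar Dirac oscillators.

A phase-space translation is a unitary map that replaces $\mathbf b$ by
$\mathbf b+\bs\zeta$, with $\bs\zeta\in\mathbb C^d$. It turns $\mathcal D$ into
$\mathcal D+Z$, where the constant matrix $Z$ is obtained from $\mathcal D$ by
replacing $A$ with $\bs\sigma\cdot\bs\zeta$. Choosing $\theta$ so that
$e^{-2i\theta}\sum_j\zeta_j^2\ge0$, we can write
\begin{equation}
\bs\zeta=e^{i\theta}(t_1\mathbf e+it_2\mathbf e'),\qquad t_1\ge t_2\ge0,
\end{equation}
with $\mathbf e,\mathbf e'$ real and orthonormal. Let
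$\sigma_e=\bs\sigma\cdot\mathbf e$ and
$J=-i\sigma_e\,\bs\sigma\cdot\mathbf e'$. The matrix $J$ is Hermitian,
$J^2=1$, and $J$ anticommutes with $\sigma_e$. We have
\begin{subequations}\label{eq:split}
\begin{align}
A&=\sigma_e(\mathbf e\cdot\mathbf b+iJ\,\mathbf e'\cdot\mathbf b)+A_\perp,\\
\bs\sigma\cdot\bs\zeta&=e^{i\theta}\sigma_e(t_1-t_2J),
\end{align}
\end{subequations}
where $A_\perp$ collects the directions orthogonal to $\mathbf e,\mathbf e'$
and commutes with $J$. The projector $P=(1+\beta J)/2$ thus commutes with $Z$,
and
\begin{equation}\label{eq:Z}
Z^2=(t_1-t_2)^2P+(t_1+t_2)^2(1-P).
\end{equation}
The term $A_\perp$ drops out of $P\mathcal DP$. On the range of $P$,
\begin{equation}\label{eq:planar}
P(\mathcal D+Z)P=
\begin{pmatrix}0&\sigma_eC^\dagger\\\sigma_eC&0\end{pmatrix},
\end{equation}
where $C=(\mathbf e+i\mathbf e')\cdot\mathbf b+e^{i\theta}(t_1-t_2)$ and
\begin{equation}\label{eq:nu}
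[C,C^\dagger]=\nu,\qquad
\nu=\mathbf e\cdot\Omega\mathbf e+\mathbf e'\cdot\Omega\mathbf e' .
\end{equation}
The spectrum of \eqref{eq:planar} is $\{\pm\sqrt{n\nu}:n=0,1,\dots\}$,
whatever the constant term in $C$. The number $\nu$ is the trace of $\Omega$
over a plane. By the min--max principle and continuity, it takes exactly the
values in $[\nu_-,\nu_+]$ as the plane varies.

Let us show that $\mu=\sqrt{n\nu}$ lies in the essential spectrum of
$\mathcal D$ for every such $\nu$ and every $n\ge1$. Take $\theta=0$ and
$t_1=t_2=t$, so that $ZP=0$. If $v$ is a constant spinor with $Jv=v$, then
\begin{equation}
\Phi=\begin{pmatrix}v\,(C^\dagger)^n|0\rangle\\
\mu\,\sigma_ev\,(C^\dagger)^{n-1}|0\rangle\end{pmatrix}
\end{equation}
satisfies $P\Phi=\Phi$ and $P\mathcal D\Phi=\mu\Phi$. By \eqref{eq:Z}, $Z$ is
invertible on the range of $1-P$. The vector
$\Phi'=-Z^{-1}(1-P)\mathcal D\Phi$ is a fixed Schwartz function divided by
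$t$, and
\begin{equation}
(\mathcal D+Z-\mu)(\Phi+\Phi')=(\mathcal D-\mu)\Phi'=O(1/t).
\end{equation}
Undoing the translation, we get approximate eigenvectors of $\mathcal D$ whose
norms tend to $\|\Phi\|$ and which tend weakly to zero as $t\to\infty$. Weyl's
criterion gives the claim.

For the converse, let $\mu>0$ lie in the essential spectrum of $\mathcal D$.
Since the shells are finite-dimensional, there are unit eigenvectors $\Psi_k$
in distinct shells with eigenvalues $\mu_k\to\mu$. We localize them in phase
space. Fix a real test function $g$ with $\int g^2=1$ and a length $L\ge1$,
put $g_L(\mathbf r)=L^{-d/2}g(\mathbf r/L)$, and define
\begin{equation}
G=g_L(\mathbf p-\mathbf p_0)\,g_L(\mathbf r-\mathbf r_0).
\end{equation}
In the next two formulas the integrals are over
$(\mathbf r_0,\mathbf p_0)\in\mathbb R^{2d}$. For any test functions
$g_1,g_2$, integration first in $\mathbf p_0$ and then in $\mathbf r_0$ gives
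\begin{equation}\label{eq:res}
\int\|g_1(\mathbf p-\mathbf p_0)g_2(\mathbf r-\mathbf r_0)\Psi_k\|^2
=\|g_1\|^2\|g_2\|^2 .
\end{equation}
In particular $\int\|G\Psi_k\|^2=1$. Commuting $x_j$ or $p_j$ with $G$
differentiates one of its factors, and $\|\nabla g_L\|=O(1/L)$ while
$\|\mathbf r g_L\|=O(L)$. Moreover, $\mathcal D$ is linear in $\mathbf r$ and
$\mathbf p$, and $(\mathcal D-\mu_k)G\Psi_k=[\mathcal D,G]\Psi_k$. Hence
\eqref{eq:res} gives
\begin{multline}\label{eq:loc}
\int\Big\{L^2\|(\mathcal D-\mu_k)G\Psi_k\|^2
+L^{-2}\|(\mathbf r-\mathbf r_0)G\Psi_k\|^2\\
+L^{-2}\|(\mathbf p-\mathbf p_0)G\Psi_k\|^2\Big\}\le\frac{c_0^2}{4},
\end{multline}
with $c_0$ independent of $k$ and $L$.

Each $G$ is compact and $\Psi_k\to0$ weakly. By dominated convergence, the
contribution of any bounded set to $\int\|G\Psi_k\|^2$ tends to zero. So at
least half of this integral comes from outside balls whose radii tend to
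infinity with $k$. Outside each such ball we can choose a point where
$G\Psi_k\ne0$ and the integrand of \eqref{eq:loc} is at most
$c_0^2\|G\Psi_k\|^2$. Translate this point to the origin and normalize. We
obtain unit vectors $\Phi_k$, and matrices $Z_k$ with
$|\bs\zeta_k|\to\infty$, such that
\begin{subequations}
\begin{gather}
\|(\mathcal D+Z_k-\mu_k)\Phi_k\|\le c_0/L,\label{eq:qa}\\
\|\mathbf r\Phi_k\|^2+\|\mathbf p\Phi_k\|^2\le c_0^2L^2.\label{eq:qb}
\end{gather}
\end{subequations}

Keep $L$ fixed. By \eqref{eq:qb} and Rellich's criterion, a subsequence of
$\Phi_k$ converges in norm to a unit vector $\Phi$, which also obeys
\eqref{eq:qb}. We may assume that $\mathbf e$, $\mathbf e'$ and $e^{i\theta}$
converge along it, so that $P_k\to P$. The vectors $\mathcal D\Phi_k$ are
bounded by \eqref{eq:qb}, and then the $Z_k\Phi_k$ are bounded by
\eqref{eq:qa}. Equation \eqref{eq:Z} now has two consequences. First,
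$t_1-t_2$ is bounded, and we may assume that it converges, as does $P_kZ_k$.
Second, $(1-P_k)\Phi_k\to0$ because $t_1+t_2\to\infty$, so $P\Phi=\Phi$.

Apply $P_k$ to the vector in \eqref{eq:qa} and take the weak limit. The result
is $\|(\mathcal D_\infty-\mu)\Phi\|\le c_0/L$, where $\mathcal D_\infty$ is an
operator of the form \eqref{eq:planar}. Thus $\mu$ is within $c_0/L$ of the
closed set $\{\sqrt{n\nu}:n\ge0,\ \nu_-\le\nu\le\nu_+\}$. Since $L$ is
arbitrary, $\mu$ belongs to this set. We conclude that \emph{the essential
spectrum of $H$ consists of $E=M$ and the energies}
\begin{equation}\label{eq:ess}
E=\pm\sqrt{M^2+2M\lambda},\qquad
\lambda\in\bigcup_{n\ge1}[n\nu_-,n\nu_+].
\end{equation}
In particular, the bound \eqref{eq:gap} is optimal for every choice of
frequencies.

The bands in \eqref{eq:ess} are points precisely when $d=2$ or all frequencies
coincide. In every other case they have positive width, and the eigenvalues
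fill them densely, because the spectrum is pure point. The gap between bands
$n$ and $n+1$ is then open if and only if
\begin{equation}
n<\frac{\nu_-}{\nu_+-\nu_-}.
\end{equation}
For $d=3$ the right side is $(\omega_1+\omega_2)/(\omega_3-\omega_1)$. An
arbitrarily weak deformation therefore makes the levels dense at all
sufficiently large $|E|$. The open gaps may contain discrete levels, such as
$\lambda=\sum_j\omega_j$ from $V_0$. Table~\ref{tab:bands} gives an example,
in which that level is $\lambda=15$.

\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{
\begin{tabular}{cccccc}
\toprule
Frequencies&$n=1$&$n=2$&$n=3$&$n=4$&$n\ge5$\\\midrule
$(4,6)$&10&20&30&40&$10n$\\
$(5,5,5)$&10&20&30&40&$10n$\\
$(4,5,6)$&$[9,11]$&$[18,22]$&$[27,33]$&$[36,44]$&$[45,\infty)$\\
\bottomrule
\end{tabular}}
\caption{Nonzero values of $(E^2-M^2)/2M$ in the essential spectrum, from
eq.~\eqref{eq:ess}, for a planar, a spherical and a triaxial oscillator.}
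\label{tab:bands}
\end{table}

A band could still contain an infinitely degenerate level. To exclude this for
generic frequencies, let $d\ge3$ and return to \eqref{eq:jacobi} with
$\omega_\parallel=1$ and $\omega_\perp=\epsilon$. The diagonal entries of the
matrix are $\Delta_q=k_q+\epsilon y_{q+1}$, and the square of the entry
linking $q-1$ and $q$ is $\epsilon k_qy_q$. At $\epsilon=0$ the eigenvalues
are the distinct integers $j=k_q=K+1-q$, so each continues analytically in
$\epsilon$. Eliminating the components other than $f_q$, we find
\begin{multline}
\lambda=\Delta_q
+\frac{\epsilon jy_q}{\lambda-\Delta_{q-1}+\epsilon(j+1)y_{q-1}/2}\\
+\frac{\epsilon(j-1)y_{q+1}}
{\lambda-\Delta_{q+1}-\epsilon(j-2)y_{q+2}/2}+O(\epsilon^3),
\end{multline}
where a fraction with zero numerator is omitted. The coefficient of $\epsilon$
is $\lambda_1=j(y_{q+1}-y_q)$, and that of $\epsilon^2$ is
\begin{multline}
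\lambda_2=jy_q\left[y_q-\lambda_1-\tfrac12(j+1)y_{q-1}\right]\\
+(j-1)y_{q+1}\left[\tfrac12jy_{q+2}-\lambda_1\right].
\end{multline}
By \eqref{eq:y}, $y_{q+2}=y_q+2$ and $y_{q+1}-y_q=1+\delta$, where
$\delta=(-1)^q\kappa$. The expansion simplifies to
\begin{multline}\label{eq:pert}
\lambda/j=1+\epsilon(1+\delta)\\
-\epsilon^2\delta\left[2jy_q+(j-1)(1+\delta)\right]+O(\epsilon^3).
\end{multline}

Since $d\ge3$, we have $\delta\ne0$. The zeroth order of $\lambda$ determines
$j$. The first order determines $\delta$, hence $l$ and the parity of $q$. The
second determines $y_q$, hence $q$. The function $\lambda(\epsilon)$ therefore
determines the shell number $N=l+q+j-1$. Consequently, for given $N\ne N'$,
the spectra of $AA^\dagger$ on $V_N$ and $V_{N'}$ are disjoint for all
sufficiently small $\epsilon>0$.

For general frequencies, represent $b_j$ by $\partial/\partial z_j$ and
$b_j^\dagger$ by $\omega_jz_j$, acting on polynomials in $z_1,\dots,z_d$.
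Choose a spinor basis in which the $\sigma_j$ have entries $0,\pm1,\pm i$. The
matrix of $AA^\dagger$ on $V_N$ is then linear in the frequencies, with
coefficients in $\mathbb Z[i]$. The resultant of the characteristic
polynomials on $V_N$ and $V_{N'}$ is thus a polynomial in the frequencies over
$\mathbb Z[i]$. We have just seen that it is not identically zero, even on the
axial family. So it cannot vanish at algebraically independent frequencies.
Being homogeneous, it cannot vanish at a transcendental ratio
$\omega_\perp/\omega_\parallel$ either.

It follows that, \emph{for $d\ge3$ and frequencies algebraically independent
over $\mathbb Q$, each excited level belongs to a single shell and is finitely
degenerate.} This covers almost all frequencies. The same conclusion holds for
axial oscillators with a transcendental frequency ratio. We have not decided
whether some exceptional anisotropy admits an infinitely degenerate level
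inside a band.

Equations \eqref{eq:gap} and \eqref{eq:ess} also settle the weighted estimate
mentioned at the beginning. The solution of $A\psi=\phi$ of least norm has
$\|\psi\|^2=\langle\phi,(AA^\dagger)^{-1}\phi\rangle$, and the norm of
$(AA^\dagger)^{-1}$ is exactly $1/\nu_-$. Put $c_j=M\omega_j$ and
$\varphi=2W=\sum_jc_jx_j^2$. Then every $F\in L^2(\mathbb R^d,e^{-\varphi})$
can be written as $F=\bs\sigma\cdot\nabla h$ with
\begin{equation}\label{eq:horm}
\int|h|^2e^{-\varphi}\,d^dr\le\frac1{2(c_1+c_2)}\int|F|^2e^{-\varphi}\,d^dr ,
\end{equation}
and the constant is the best possible on $\mathbb R^d$. Extending $F$ by zero
gives the same bound on any subdomain. Theorem 1.3 of \cite{RZ} has the
constant $1/4$ when all $c_j=1$, and $1/3$ on domains exterior to the unit
ball when all $c_j$ are sufficiently close to $1$. Equation \eqref{eq:horm}
holds for all $0<c_1\le\dots\le c_d$. Our translation arguments need every
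$c_j$ to be positive, so the degenerate weight $x_1^2$, also treated in
\cite{RZ}, is a separate case.

Finally, consider the nonrelativistic limit $E=M+\mathcal E$ with
$\mathcal E\ll M$. The upper component is then governed by
\begin{multline}
A^\dagger A=\frac{p^2}{2M}+\frac M2\sum_j\omega_j^2x_j^2
-\frac12\sum_j\omega_j\\
+i\sum_{j<k}\sigma_j\sigma_k(\omega_jx_jp_k-\omega_kx_kp_j).
\end{multline}
This is an anisotropic harmonic oscillator with a deformed spin-orbit term.
Its nonzero eigenvalues are the numbers $\lambda$ studied above. Its
excitation gap is therefore exactly $\omega_1+\omega_2$, and its essential
spectrum consists of zero and the intervals $[n\nu_-,n\nu_+]$.

To summarize, the level $E=M$ of the Dirac oscillator is infinitely degenerate
and isolated for all frequencies and all $d\ge2$, with a gap fixed by the two
smallest frequencies. The rest of the essential spectrum is the union of the
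excited spectra of planar Dirac oscillators, one for each plane through the
origin. In two dimensions there is only one plane, and the degeneracy
described in \cite{AS} survives every anisotropy. In higher dimensions it
gives way to bands of densely spaced levels, which are finitely degenerate for
almost all frequencies.

\end{document}
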